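\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\Lv}{\mathfrak{v}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Syzygies of some nilpotent varieties}
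\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Sommers found minimal generators for the ideal of the closure of a Richardson orbit attached to $s$ orthogonal short simple roots in a complex simple Lie algebra of rank $n$. We study the whole minimal free resolution. For each of their orbits we find the representations that occur in it, and the first and last step at which each one occurs.

When a single representation cuts the variety out of the nilpotent cone, we compute all equivariant graded Betti numbers by one product formula, valid in every Lie type. This covers all of their orbits except one family in type $D$ and five orbits in type $E$. In these cases exactly $s+1$ irreducible representations occur, each of them $2^n$ times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected simple complex algebraic group of rank $n$, with Lie algebra $\Lg$ and Coxeter number $h$. Fix a maximal torus $T$ in a Borel subgroup $B$. We write $\Lh$ for the Lie algebra of $T$, $\Phi$ for the root system and $W$ for the Weyl group. The roots of $B$ are the negative ones. The dominant short root is $\phi$; in a simply-laced system every root counts as short. For a dominant weight $\mu$, let $V_\mu$ be the simple module of highest weight $\mu$ and let $W_\mu$ be the stabilizer of $\mu$. Let $D(\mu)$ be the multiset of degrees of the $n$ generators of the polynomial ring $R_\mu=(S\Lh^*)^{W_\mu}$.

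Put $S=S\Lg^*$. By Kostant \cite{Kos}, the nilpotent cone $\mathcal N$ is a complete intersection of invariants of degrees $D(0)$, so $\CC[\mathcal N]$ is resolved over $S$ by a Koszul complex. Our subject is the resolutions of the orbit closures just below $\mathcal N$.

\subsection{}
Throughout, $\Theta$ is a set of $s$ pairwise orthogonal short simple roots. It determines a parabolic subgroup $P_\Theta\supset B$, with Lie algebra $\Lp_\Theta$ and nilradical $\Ln_\Theta$, and a Richardson orbit $\OO_\Theta$ of codimension $n+2s$ in $\Lg$. Put $A_\Theta=\CC[\overline\OO_\Theta]$. Broer proved that $A_\Theta$ is normal \cite{Bro94}, and found its equations when $s=1$ \cite{Bro93}. The equations for all $s$ are due to Johnson and Sommers.

\begin{theorem}[Theorem 1.3 in \cite{JS}]\label{JS}
Let $s\ge1$. One copy of $V_\phi$ generates the ideal of $\overline\OO_\Theta$ in $\CC[\mathcal N]$, except for the following orbits, which need two:
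\begin{itemize}
\item $[2n-2s+1,2s-3,1,1]$ with $s\geq3$ in type $D_n$;
\item $E_6(a_3)$ in $E_6$, $E_7(a_3)$ and $E_6(a_1)$ in $E_7$, and $E_8(a_3)$ and $E_8(a_4)$ in $E_8$.
\end{itemize}
Adding $n-s$ fundamental invariants gives minimal generators of the ideal in $S$.
\end{theorem}

We call $\Theta$ \emph{monogenic} if one copy suffices. For $J\subset\Theta$, let $\lambda_J$ be the dominant weight conjugate to $\sum_{\alpha\in J}\alpha$. In the monogenic cases $\lambda_J$ depends only on $t=|J|$, and we denote it by $\lambda_t$. Thus $\lambda_0=0$ and $\lambda_1=\phi$. Table \ref{table} lists these cases up to diagram automorphism, in Bourbaki's notation, and attaches an integer $c$ to each. Its last column is explained in \S\ref{rootdata}. When $s=1$ nothing depends on $c$.

\begin{table}[ht]
\caption{The monogenic cases}\label{table}
\small
\begin{tabular}{llllll}
\hline
Type & Orbit & $s$ & $c$ & $\lambda_t$ $(1\le t\le s)$ & $\Phi_t$ $(1\le t<s)$\\
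\hline
any & subregular & $1$ & $1$ & $\phi$ & \\
$A_n$ & $[n+1-s,s]$ & $\le (n+1)/2$ & $1$ & $\varpi_t+\varpi_{n+1-t}$ & $A_{n-2t}$\\
$C_n$ & $[2n-2s,2s]$ & $\le n/2$ & $2$ & $\varepsilon_1+\dots+\varepsilon_{2t}$ & $C_{n-2t}$\\
$D_n$ & $[2n-2s-1,2s+1]$ & $<n/2$ & $2$ & $\varepsilon_1+\dots+\varepsilon_{2t}$ & $D_{n-2t}$\\
$D_n$ & $[n,n]$, $n$ even & $n/2$ & $2$ & $\varepsilon_1+\dots+\varepsilon_{2t}$ & $D_{n-2},\dots,D_4,A_1$\\
\hline
$D_n$ & $[2n-3,1,1,1]$ & $2$ & $n-2$ & $\varpi_2,\ 2\varpi_1$ & $A_1$\\
$E_6$ & $D_5$ & $2$ & $3$ & $\varpi_2,\ \varpi_1+\varpi_6$ & $A_5$\\
$E_7$ & $E_7(a_2)$ & $2$ & $4$ & $\varpi_1,\ \varpi_6$ & $D_6$\\
$E_7$ & $E_6$ & $3$ & $4$ & $\varpi_1,\ \varpi_6,\ 2\varpi_7$ & $D_6,\ A_1$\\
$E_8$ & $E_8(a_2)$ & $2$ & $6$ & $\varpi_8,\ \varpi_1$ & $E_7$\\
\hline
\end{tabular}
\end{table}

In terms of $c$, the degrees found in \cite[Theorem 1.3]{JS} read as follows. The generating copy of $V_\phi$ has degree
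\begin{equation}\label{JSdegree}
\Ht(\phi)-(s-1)c,
\end{equation}
and the degrees of the $n-s$ invariants are
\begin{equation}\label{JSinvariants}
D(0)\setminus\{h,\ h-c,\ \dots,\ h-(s-1)c\}.
\end{equation}

\subsection{}
The $i$-th term of the minimal free resolution of $A_\Theta$ is $\Tor_i^S(A_\Theta,\CC)\otimes S$. Its terms are therefore recorded by the polynomials
\[
\cB_{\Theta,\mu}(z,q)=\sum_{i,j}\dim\Hom_G\bigl(V_\mu,\Tor^S_i(A_\Theta,\CC)_j\bigr)\,z^iq^j .
\]
Theorem \ref{JS} describes the coefficients of $z^1$. Our first result applies to every $\Theta$.

\begin{theorem}\label{general}
Let $\Theta$ be any set of $s$ orthogonal short simple roots.
\begin{enumerate}
\item $V_\mu$ occurs in $\Tor^S(A_\Theta,\CC)$ if and only if $\mu=\lambda_J$ for some $J\subset\Theta$.
\item $V_{\lambda_J}$ first occurs in $\Tor_{|J|}$ and last occurs in $\Tor_{n+2s-|J|}$.
\item For $\lambda=\lambda_\Theta$ we have $\cB_{\Theta,\lambda}=z^sq^b\prod_{d\in D(\lambda)}(1+zq^d)$, where $2b=\dim\Lp_\Theta-\sum_{d\in D(\lambda)}d$.
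\end{enumerate}
\end{theorem}

The main theorem gives every Betti number in the monogenic cases.

\begin{theorem}\label{main}
Let $\Theta$ be monogenic and $0\le t\le s$. Put $b=t\Ht(\phi)-c\,t(s-1)-c\binom t2$. Then
\[
\cB_{\Theta,\lambda_t}=z^tq^{b}\prod_{d\in D(\lambda_t)}(1+zq^d)\ \prod_{i=1}^{t}\frac{1+zq^{(s-t+i)c}}{1+zq^{ic}}\ \prod_{i=t}^{s-1}\frac{1+z^3q^{h+1-ic}}{1+zq^{h-(t+i)c}} .
\]
\end{theorem}

The denominators cancel and leave $n$ binomials; see \S\ref{explicit}. Setting $z=q=1$ gives the following.

\begin{corollary}
If $\Theta$ is monogenic, then $\Tor^S(A_\Theta,\CC)$ is the sum of $2^n$ copies of the $G$-module $V_{\lambda_0}\oplus V_{\lambda_1}\oplus\dots\oplus V_{\lambda_s}$.
\end{corollary}

One would like such a formula for all $\Theta$. We do not reach this: for the orbits listed in Theorem \ref{JS} we prove only Theorem \ref{general}.

\subsection{}
In type $A$, equations for all nilpotent orbit closures were found by Weyman \cite{Wey89}, and minimal ones by Huang \cite{Hua}. Higher syzygies are classical when the orbit closure is a complete intersection in a determinantal or Pfaffian variety. Among our orbits this is so for the subregular orbits in types $A_n$ and $B_n$, and for $[2n-3,1,1,1]$. Their resolutions come from those of Lascoux \cite{Las}, Buchsbaum--Eisenbud \cite{BE} and J\'ozefiak--Pragacz \cite{JP}. In general the geometric method \cite{Wey03} expresses $\Tor$ through $H^\bullet(G/P_\Theta,\Lambda^\bullet\Lp_\Theta)$. These bundles are not completely reducible, so Bott's theorem gives only upper bounds.

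Our proof takes as input an exact sequence from \cite{JS} and the degrees \eqref{JSdegree} and \eqref{JSinvariants}. In \S\ref{coho} we use that sequence to prove Theorem \ref{general}. The orthogonality used there is a form of the quasi-exceptional property of Bezrukavnikov \cite{Bez}. The main new point is in \S\ref{levels}: the equivariant maps between the free modules $V_{\lambda_t}\otimes S$ carry a second grading. We construct it from the restriction theorems of Broer \cite{Bro95} and Khoroshkin--Nazarov--Vinberg \cite{KNV}. It was suggested by the second parameter of the two-column Macdonald polynomials \cite{Mac}. In \S\ref{purity} we combine it with duality to split the weight spaces of the resolution, restricted to $\Lh$, into pieces with one homology group each. We compute these pieces in \S\ref{proof} by deforming $\OO_\Theta$ to a semisimple orbit. Explicit Betti numbers are listed in \S\ref{explicit}.

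\section{Cohomological statements}\label{coho}

\subsection{The weights $\lambda_J$}
Note that $|\lambda_J|^2=|J|\,|\phi|^2$, and that $V_{\lambda_J}$ is self-dual.

\begin{lemma}\label{weights}
For every root $\gamma$ we have $\langle\lambda_J,\gamma^\vee\rangle\le3$, and $\langle\lambda_J,\gamma^\vee\rangle\le1$ if $\gamma$ is not short. Every weight of $V_{\lambda_J}$ is conjugate to $\lambda_{J'}$ for some $J'\subset J$.
\end{lemma}

\begin{proof}
Put $\alpha_J=\sum_{\alpha\in J}\alpha$. A root $\gamma\notin\pm\Theta$ is not in the span of $\Theta$, and $\langle\alpha,\gamma^\vee\rangle\in\{0,\pm1\}$ for $\alpha\in\Theta$. If $k$ of these numbers are nonzero, Bessel's inequality gives $k|\gamma|^2<4|\phi|^2$. The first claim follows.

For the second, we show that the union of the orbits $W\alpha_{J'}$ is saturated. It is enough to check that it contains $\alpha_{J'}-\gamma$ whenever $k=\langle\alpha_{J'},\gamma^\vee\rangle$ is $2$ or $3$. This is clear if $\gamma\in\pm\Theta$. Otherwise $k$ roots $\delta_1,\dots,\delta_k$ of $J'$ pair to $1$ with $\gamma^\vee$, the others are orthogonal to $\gamma$, and $\gamma$ is short. Then $\sum\delta_i-\gamma=-s_{\delta_1}\cdots s_{\delta_k}\gamma$. This root is conjugate to $\delta_1$ under the group generated by $s_\gamma$ and the $s_{\delta_i}$, and that group fixes the other roots of $J'$.
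\end{proof}

\subsection{Line bundles}
We work in the bounded derived category of finitely generated graded $G$-equivariant $S$-modules, with homological indexing. For a module $N$, the object $N(-b)[i]$ is $N$ with its degrees raised by $b$, placed in homological degree $i$. For a set $\Omega$ of simple roots, put
\[
K_\Omega(\lambda)=R\Gamma(G/B,\,S\Ln_\Omega^*\otimes\CC_\lambda),\qquad K(\lambda)=K_\emptyset(\lambda).
\]
We use three known facts.
\begin{enumerate}
\item[(K1)] If $\lambda$ is dominant and orthogonal to $\Omega$, then $K_\Omega(\lambda)$ has no higher cohomology. Moreover $K_\Theta(0)=A_\Theta$ \cite{Bro94}.
\item[(K2)] If $\beta$ is simple and $\langle\lambda,\beta^\vee\rangle=-1$, then $K(\lambda)\simeq K(s_\beta\lambda)(-1)$. This is Demazure's move; see \cite[Proposition 2.1]{JS}.
\item[(K3)] Let $\Theta=\Omega\sqcup\{\alpha\}$. There are $w\in W$ and an integer $m$ such that $w\alpha=\phi$, the set $\Omega'=w\Omega$ consists of simple roots, and there is an exact sequence
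\[
0\to K_{\Omega'}(\phi)(-m)\to A_\Omega\to A_\Theta\to0
\]
\cite[Theorem 2.2 and Proposition 3.1]{JS}.
\end{enumerate}
The maps in (K2) and (K3) come from Koszul sequences of $S$-modules, so they are $S$-linear.

For $\mu$ dominant, let $Q_\mu\supset T$ be the parabolic subgroup whose roots $\gamma$ satisfy $\langle\mu,\gamma^\vee\rangle\ge0$. Let $\Lq$ be its Lie algebra, and put
\[
\Delta_\mu=H^0(G/Q_\mu,\,S\Lq^*\otimes\CC_{-\mu}).
\]
The higher cohomology vanishes by the Kawamata--Viehweg theorem. Indeed $G\times^{Q_\mu}\Lq$ has trivial canonical bundle, it is projective and generically finite over $\Lg$, and the line bundle is globally generated.

For a complex $F$ of equivariant free modules put $\Sigma_\mu F=(F\otimes_S\Delta_\mu)^G$. We apply $\Sigma_\mu$ to other objects through free resolutions. The space $\Sigma_\mu(V\otimes S)$ consists of the $Q_\mu$-equivariant polynomial maps $\Lq\to V\otimes\CC_{-\mu}$, and it is a module over $R_\mu=(S\Lq^*)^{Q_\mu}$. Since $Q_\mu\Lh$ is dense in $\Lq$, restriction gives an embedding
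\begin{equation}\label{embed}
\Sigma_\mu(V\otimes S)\hookrightarrow (V^\mu\otimes S\Lh^*)^{W_\mu}.
\end{equation}
Here $V^\mu$ is the $\mu$-weight space, and $W_\mu$ acts on it as on the zero weight space of $V\otimes\CC_{-\mu}$. In particular $\Sigma_\mu(V_\nu\otimes S)=0$ unless $\nu\ge\mu$, and $\Sigma_\mu(V_\mu\otimes S)=R_\mu$.

\begin{lemma}\label{orth}
Let $\lambda$ and $\mu$ be dominant.
\begin{enumerate}
\item Every $V_\nu$ in $\Tor^S(K(\lambda),\CC)$ has $\nu\le\lambda$.
\item $\Tor^S(\Delta_\mu,\CC)$ consists of one copy of $V_\mu^*$, in $\Tor_0$, and of modules $V_\nu^*$ with $\nu<\mu$.
\item $\Sigma_\mu K(\lambda)$ is quasi-isomorphic to $\CC$ if $\mu=\lambda$, and is acyclic otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Koszul resolution, the constituents in (1) occur in $H^\bullet(G/B,\Lambda^\bullet\mathfrak b\otimes\CC_\lambda)$. Bott's theorem gives $\nu+\rho=w(\lambda+\rho-\sigma)$, where $w\in W$ and $\sigma$ is a sum of distinct positive roots. As $\rho-\sigma$ is a weight of $V_\rho$, we get $\nu\le\lambda$. Equality forces $w\lambda=\lambda$ and $w(\rho-\sigma)=\rho$, hence $(\lambda,\sigma)=0$. The same argument with the opposite Borel subgroup proves (2), since there $\sigma$ involves no root orthogonal to $\mu$.

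By (1), $\Sigma_\mu K(\lambda)=0$ unless $\mu\le\lambda$. On the other hand, the weights of $S\Ln_\emptyset^*\otimes\CC_\lambda$ show that $K(\lambda)$ consists of one copy of $V_\lambda$ and of modules $V_\nu$ with $\nu>\lambda$. Computing $\Sigma_\mu K(\lambda)$ from the minimal resolution of $\Delta_\mu$ now gives (3).
\end{proof}

\begin{proposition}\label{filtration}
There are integers $b_J$ such that $A_\Theta$ is an iterated extension of the objects $K(\lambda_J)(-b_J)[\,|J|\,]$, one for each $J\subset\Theta$. Consequently $\Sigma_{\lambda_J}A_\Theta$ has homology only in homological degree $|J|$, with Hilbert series $\sum_{\lambda_{J'}=\lambda_J}q^{b_{J'}}$.
\end{proposition}

\begin{proof}
We use induction on $s$, for all $G$ at once. In (K3), $A_\Omega$ accounts for the subsets not containing $\alpha$. Let $P\supset B$ be the parabolic subgroup whose Levi factor $L$ has the roots orthogonal to $\phi$. By induction in stages, the triangulated functor
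\[
N\mapsto R\Gamma(G/P,\ S\Lp^*\otimes_{S\Ll^*}N\otimes\CC_\phi)
\]
takes the objects $K_{\Omega'}(0)$ and $K(\nu)$ for $L$ to the objects $K_{\Omega'}(\phi)$ and $K(\phi+\nu)$ for $G$. Apply the inductive hypothesis to the simple factors of $L$. We find that $K_{\Omega'}(\phi)$ is an iterated extension of degree shifts of objects $K(\phi+\nu)[\,|J|-1]$, one for each $J\ni\alpha$. Here $\nu$ is dominant for $L$ and orthogonal to $\phi$, and $\phi+\nu\in W\lambda_J$.

Let $\gamma\neq\phi$ be a positive root outside $L$. Then $\langle\phi,\gamma^\vee\rangle=1$, so $\phi^\vee-\gamma^\vee$ is a coroot. Lemma \ref{weights} gives
\begin{equation}\label{almost}
\langle\phi+\nu,\gamma^\vee\rangle=2-\langle\phi+\nu,\phi^\vee-\gamma^\vee\rangle\ge-1 .
\end{equation}
So $\phi+\nu$ pairs to at least $-1$ with every positive coroot. The move (K2) preserves this property. Repeating it turns $K(\phi+\nu)$ into a degree shift of $K(\lambda_J)$. The last statement follows from Lemma \ref{orth}(3), because $\lambda_J$ determines $|J|$.
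\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $F$ be the minimal resolution of $A_\Theta$. By Proposition \ref{filtration} and Lemmas \ref{weights} and \ref{orth}, $F_i$ involves only the $V_{\lambda_J}$ with $|J|\le i$. Now take $i=|J|$. Since $\Sigma_{\lambda_J}F_i\ne0$, the term $F_i$ involves some $V_\nu$ with $\nu\ge\lambda_J$. As $|\nu|\le|\lambda_J|$, we have $\nu=\lambda_J$.

The normal ring $A_\Theta$ is Gorenstein, and its canonical module is generated by the top power of the symplectic form, which has degree $\frac12\dim\OO_\Theta$ \cite{Pan}. So $F$ is self-dual, with last term $F_{n+2s}=S(-\dim\Lp_\Theta)$. This proves (1) and (2).

For $\lambda=\lambda_\Theta$, the complex $\Sigma_\lambda F$ is a minimal complex of free $R_\lambda$-modules on the multiplicity space of $V_\lambda$. Its homology is one-dimensional and lies in homological degree $s$. It is therefore a shifted Koszul complex. Self-duality determines the degree shift, and (3) follows. \qed

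\section{A second grading}\label{levels}

From now until \S\ref{explicit}, $\Theta$ is monogenic. We write $V_t$, $W_t$, $R_t$, $Q_t$, $\Sigma_t$ for the objects attached to $\lambda_t$.

\subsection{Root data}\label{rootdata}
The following facts are read off from Table \ref{table}.
\begin{itemize}
\item We have $\langle\lambda_t,\gamma^\vee\rangle\le2$ for all roots $\gamma$.
\item For $t<s$, the difference $\beta_{t+1}=\lambda_{t+1}-\lambda_t$ is the dominant short root of an irreducible component $\Phi_t$ of $\Phi\cap\lambda_t^\perp$. We have $\Phi=\Phi_0\supset\Phi_1\supset\cdots$, and $\beta_1,\dots,\beta_t$ are orthogonal to $\Phi_t$.
\item The Coxeter number of $\Phi_t$ is $h-2tc$, and $\Ht(\beta_{t+1})=\Ht(\phi)-2tc$.
\item The weights $\lambda_u-\lambda_t$ with $u>t$ form an entry of the table for $\Phi_t$, with $s-t$ in place of $s$, and with the same $c$ if $s-t\ge2$.
\end{itemize}

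The roots $\gamma$ with $\langle\lambda_t,\gamma^\vee\rangle=2$ form a single $W_t$-orbit. Indeed, they are short by Lemma \ref{weights}. If one of them is dominant for $W_t$, then maximality of the pairing makes it dominant, so it equals $\phi$. Passing to $\Phi_1$ and using induction, we see that every sequence of $s$ orthogonal short roots with sum $\lambda_s$ is $W_s$-conjugate to $(\beta_1,\dots,\beta_s)$. Hence $\Theta$ is conjugate to $\{\beta_1,\dots,\beta_s\}$, and $W_s$ induces every permutation of the $\beta_i$.

Put $\Phi_s=\emptyset$ and write $W_t=W_t'\times W_t''$, where $W''_t=W(\Phi_t)$. Note that $W'_t\subset W'_{t+1}$. For $u\ge t$ the space $V_u^{\lambda_t}$ is the zero weight space of the simple module for $\Phi_t$ of highest weight $\lambda_u-\lambda_t$, and $W'_t$ acts trivially on it. We shall use that
\begin{equation}\label{irreducible}
V_t^{\lambda_t},\ V_{t+1}^{\lambda_t},\ \dots,\ V_s^{\lambda_t}\ \text{ are irreducible and pairwise non-isomorphic $W''_t$-modules.}
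\end{equation}
It is enough to know this for $t=0$, where it is standard; see \cite{Ree}. In types $A$ and $C$ the modules are the Specht modules with two rows and second row of length $u$. In type $D_n$ they correspond to the bipartitions $((n-u),(u))$, with one of the two halves if $2u=n$, while $2\varpi_1$ gives $((n-1,1),\emptyset)$. Their dimensions are $1,6,20$ in $E_6$, then $1,7,27,21$ in $E_7$, and $1,8,35$ in $E_8$. In every type $V_\phi^0$ is irreducible and nontrivial.

Let $p=q^c$. Let $N_{s,t}$ be the Hilbert series of $H_t(\Sigma_tA_\Theta)$.

\begin{lemma}\label{N}
$N_{s,t}=q^{t\Ht(\phi)}\,p^{-t(s-1)-\binom t2}\binom st_p$, where the last factor is a Gaussian binomial coefficient.
\end{lemma}

\begin{proof}
The pairing in \eqref{almost} is now nonnegative, so no move (K2) is needed. Thus $\nu=\lambda_{|J|}-\phi$, and $\Omega'$ is the entry of the table for $\Phi_1$. The shift $m$ in (K3) is \eqref{JSdegree}. Hence
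\[
N_{s,t}=N_{s-1,t}+q^{\Ht(\phi)}p^{1-s}N'_{s-1,t-1},
\]
where $N'$ refers to $\Phi_1$, for which $\Ht(\phi)$ is replaced by $\Ht(\phi)-2c$. For the stated formula this recursion is the rule $\binom st_p=p^t\binom{s-1}t_p+\binom{s-1}{t-1}_p$.
\end{proof}

\subsection{Maps between free modules}
We use the following theorem \cite[Theorem 2]{KNV}, valid for any connected reductive group and any finite-dimensional module $X$. A $W$-equivariant polynomial map $\Lh\to X^0$ extends to a $G$-equivariant one $\Lg\to X$ if and only if, for each root $\gamma$ and each $j$, its projection to the sum of the $(2j+1)$-dimensional constituents for the $\mathfrak{sl}_2$ of $\gamma$ is divisible by $\gamma^j$. The extension is unique. That projection has parity $(-1)^j$ under $s_\gamma$, so the condition for $j=1$ always holds.

Let $V$ and $V'$ be direct sums of copies of $V_0,\dots,V_s$. Put
\[
Y_t=(S\Lh^*)^{W'_t},\qquad \Psi_t(V\otimes S)=V^{\lambda_t}\otimes Y_t .
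\]
By restriction to $\Lh$, an equivariant $S$-linear map $f:V\otimes S\to V'\otimes S$ gives $W''_t$-equivariant $Y_t$-linear maps $f_t:\Psi_t(V\otimes S)\to\Psi_t(V'\otimes S)$. Let $e_\gamma$ denote a root vector.

\begin{lemma}\label{glue}
\leavevmode
\begin{enumerate}
\item The map $f\mapsto(f_0,\dots,f_s)$ is a bijection onto the set of such tuples that satisfy
\begin{equation}\label{gluing}
e_{\beta_{t+1}}f_t=f_{t+1}e_{\beta_{t+1}}\quad\text{on the hyperplane }\beta_{t+1}=0,\qquad 0\le t<s.
\end{equation}
\item $\Sigma_t(V\otimes S)=\Psi_t(V\otimes S)^{W''_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{weights}, a tuple is the same as a $W$-equivariant polynomial map $f:\Lh\to\Hom_T(V,V')$. Fix a root $\gamma$. The $\mathfrak{sl}_2$-constituents of $V$ and $V'$ have dimension at most $3$. So $j\le2$, and $j=2$ arises only from maps between two constituents of dimension $3$. By parity, the condition for $j=2$ says that this projection vanishes where $\gamma=0$.

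On that hyperplane $f$ commutes with a lift of $s_\gamma$. Its matrix between two such constituents is therefore $\operatorname{diag}(a,b,a)$, and the condition is $a=b$. If the condition holds, then $f$ commutes with $e_\gamma$ on the hyperplane. Conversely, it holds if $e_\gamma f=fe_\gamma$ there on each $V^\mu$ with $\mu\perp\gamma$. This equation is empty unless $\mu+\gamma$ is a weight of $V'$. In that case the pair $(\mu+\gamma,\gamma)$ is conjugate to some $(\lambda_{t+1},\beta_{t+1})$ by \S\ref{rootdata}.

(2) We must show that \eqref{embed} is onto. If $\langle\lambda_t,\gamma^\vee\rangle>0$, then $\lambda_t+\gamma$ pairs to at least $3$ with $\gamma^\vee$, so it is not a weight of $V$. Hence the nilradical of $\Lq$ kills $V^{\lambda_t}$. It also kills the module $V^+$ that this space generates under the Levi factor $\Ll$ of $\Lq$. For $V^+\otimes\CC_{-\lambda_t}$ only $j\le1$ occurs, so every $W_t$-equivariant map extends from $\Lh$ to $\Ll$; this case of the theorem is due to Broer \cite{Bro95}. Now compose with the projection $\Lq\to\Ll$.
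\end{proof}

\subsection{Levels}
Let $\Lh_t^*$ be the span of $\Phi_t$.

\begin{proposition}\label{grading}
The rings $Y_0,\dots,Y_s$ have gradings, called \emph{levels}, which are compatible with the degree and have the following properties.
\begin{enumerate}
\item $Y_t=Y_t^0[a_1,\dots,a_t]$ is a polynomial ring, where $a_i\in R_t$ has level $1$ and degree $1+(i-1)c$. The level $0$ part $Y_t^0$ is the symmetric algebra on a space $\Lv_t$, which is the direct sum of $\Lh^*_t$ and a graded subspace of $R_t$.
\item The natural map $Y_{t+1}\to Y_t/(\beta_{t+1})$ preserves levels.
\item For $i<s$ there is an element $a_i\in R_t$ of level $1$ for every $t$, including $t<i$, and the maps in (2) send $a_i$ to $a_i$.
\item The element $w_t=s_{\beta_1}\cdots s_{\beta_t}$ preserves $Y_t$ and its levels.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Type $A_n$.} In the usual coordinates write
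\[
\prod_{i\le t}(X-x_i)=\xi+\eta,\qquad \prod_{i\le t}(X-x_{n+2-i})=\xi-\eta .
\]
Give level $1$ to the coefficients of $\eta$. Give level $0$ to those of $\xi$ and to the remaining $x_i$. The relation $\sum x_i=0$ has level $0$. Let $a_i$ be the coefficient of $X^{-i}$ in $\eta/\xi$. Modulo $\beta_{t+1}$, passing from $t$ to $t+1$ multiplies both $\xi$ and $\eta$ by $X-x_{t+1}$. Also $w_t$ changes the sign of $\eta$ and fixes the rest. This gives (1)--(4). Here and below, any further factor of $W'_t$ acts only on variables of level $0$, and we take its invariants.

\emph{Types $C_n$ and $D_n$ with $\lambda_t=\varepsilon_1+\dots+\varepsilon_{2t}$.} Write $\prod_{i\le2t}(X-x_i)=\xi+\eta$, with $\xi$ even and $\eta$ odd in $X$. Assign levels as before, and let $a_i$ be the coefficient of $X^{1-2i}$ in $\eta/\xi$. The same argument applies, with the multiplier $X^2-x_{2t+1}^2$.

\emph{The other cases, for $t\le2$.} Put $a_1=\lambda_t$, viewed as a linear form. Let $Y_0$ have level $0$. Grade $Y_1$ by the degree in $\phi$, giving level $0$ to the linear forms orthogonal to $\phi$. This settles $s=1$.

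In the last five rows of the table, the roots pairing to $2$ with $\lambda_2$ are $y_0\pm y_i$ for $1\le i\le c+1$. Here $y_0=\lambda_2/2$, the $y_i$ are orthogonal, $\beta_1=y_0+y_1$ and $\beta_2=y_0-y_1$. The group $W'_2$ contains $W(D_{c+1})$, acting on $y_1,\dots,y_{c+1}$. Give level $1$ to $y_0$ and to $\pi=y_1\cdots y_{c+1}$. Give level $0$ to the coefficients of the quotient in the division of $\prod_{i\ge1}(X-y_i^2)$ by $X-y_0^2$. In $E_6$ and $E_7$ there is one more coordinate, orthogonal to all the $y_i$, and it gets level $0$. Modulo $\beta_2$ we have $y_1=y_0=\phi/2$. So $\pi$ becomes $\frac12\phi\, y_2\cdots y_{c+1}$, and the quotient becomes $\prod_{i\ge2}(X-y_i^2)$. This proves (2). As $w_2$ changes the signs of $y_0$ and $y_1$, (4) holds too. For $s=2$ take $a_2=\pi$.

\emph{Type $E_7$ with $s=3$.} Here $W_3=W(E_6)$, and $Y_3=R_3$ has generators of degrees $1,2,5,6,8,9,12$. Let $\mathcal R$ be its image in $Y_2/(\beta_3)$. This is the ring of the hypersurface in $\Lh/W_3$ defined by the product of the $27$ roots in $W_3\beta_3$, and $Y_2/(\beta_3)$ is its normalization. Since $\mathcal R$ is Cohen--Macaulay, membership in $\mathcal R$ can be tested in codimension one.

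In codimension one, the hypersurface can be singular only where a second root $\beta$ among the $27$ vanishes. If $\beta\not\perp\beta_3$, then a reflection in $W_3$ exchanges them. In that case $\beta\beta_3$ is a local coordinate on $\Lh/W_3$ at the general such point, and the hypersurface is smooth there. If $\beta\perp\beta_3$, then $\beta$ is conjugate to $\beta_2$ under $W'_2$, and the hypersurface has a normal crossing.

Thus $\mathcal R$ consists of the elements whose restriction to $\beta_2=\beta_3=0$ is fixed by an element $w\in W_3$ exchanging $\beta_2$ and $\beta_3$. This restriction turns the level into the degree in $\phi$, and $w$ fixes $\phi$. So $\mathcal R$ is a bigraded subring. Choose bihomogeneous generators of $\mathcal R$ and lift them to $R_3$, which agrees with $\mathcal R$ below degree $27$. This grades $R_3$ so that (2) holds. Property (4) holds because $-w_3\in W_3$.

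Let $\Lz$ be the subspace $\beta_1=\beta_2=\beta_3=0$. It has dimension $4$, and an element of $W(D_4)\subset W_3$ acts on it by $-1$. The generators of odd degree therefore vanish on $\Lz$. So the four others do not, and they have level $0$. The generators of odd degree have positive level, because $Y_2^0/(\beta_3)$ lives in even degrees. Suppose that one of them had level at least $2$. Its differential along $\Lz$ would be a multiple of $\beta_3$, and by symmetry of $\beta_2$, hence zero. This is impossible, since $\Lh\to\Lh/W_3$ is \'etale at a general point of $\Lz$. So (1) holds.

It remains to choose $a_2$ as in (3). Let $f$ be the sum of the sixth powers of the weights of $V_{\varpi_7}$. The directional derivatives $\partial_{\lambda_t}f\in R_t$ correspond under the maps in (2), since $\partial_\beta f$ is divisible by $\beta$. Let $a_2$ be their level $1$ components. The half-spin weights contribute a nonzero multiple of $y_0\pi$ to $f$. So for $t=2$ the element $a_2$ is a nonzero multiple of $\pi$ modulo $y_0$. Hence $a_2$ can serve as the generator of degree $5$ for both $t=2$ and $t=3$.
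\end{proof}

\subsection{Bigraded resolutions}\label{bigraded}
Put $M_t=V_t\otimes S$ and $M=\bigoplus_{t\le s}M_t$. From now on $\Hom$ between $S$-modules means equivariant $S$-linear maps of any degree. Let $\cE=\End(M)$. By Proposition \ref{grading}(2), the level components of a tuple satisfying \eqref{gluing} again satisfy \eqref{gluing}. So $\cE$ is bigraded by degree and level. The $a_i$ with $i<s$ are central elements of $\cE$.

A \emph{bigraded complex} is a bounded complex of sums of the $M_t$, each placed in some degree and level, whose differential preserves both. The functors $\Psi_t$ and $\Sigma_t$ respect levels, and $\Sigma_tM_u$ is a free $R_t$-module with a basis of level $0$. We write $\sT_t(F)=\Hom_G(V_t,F\otimes_S\CC)$. Since $w_t\lambda_t=-\lambda_t$, the component $(f^\vee)_t$ of a transposed map is the transpose of $f_t$ twisted by $w_t$. By Proposition \ref{grading}(4), the dual $F^\vee$ of a bigraded complex is therefore bigraded.

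Suppose that the minimal resolution $F$ of a module $N$ involves only the $M_t$. Then $\Hom(M,F)$ is the minimal projective resolution of the $\cE$-module $\Hom(M,N)$. So a bigrading on that module lifts to $F$, uniquely up to isomorphism. Now $\Hom(M,M_0)$ lies entirely in level $0$, because $\Psi_tM_0=0$ for $t>0$. Its quotient $\Hom(M,A_\Theta)$ is thus a bigraded module of level $0$. From now on $F$ denotes the resulting bigraded minimal resolution of $A_\Theta$. Its levels are nonnegative.

\section{Restricting to the Cartan subalgebra}\label{purity}

\begin{lemma}\label{levelzero}
For every $u$, the homology of $\Sigma_uF$ has level $0$.
\end{lemma}

\begin{proof}
Let $D$ be the minimal resolution of $\Delta_{\lambda_u}$. By Lemma \ref{orth} it consists of one copy of $M_u$ and of modules $M_v$ with $v<u$. The complex $\Hom(D^\vee,M)$ is the minimal projective resolution of the bigraded $\cE$-module $\Sigma_uM$. So $D^\vee$ and $D$ are bigraded, with $M_u$ in level $0$.

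We claim that every $\sT_v(D)$ has level $0$, and use descending induction on $v$. Let $v<u$. By \eqref{embed}, $\Delta_{\lambda_u}$ contains none of $V_0,\dots,V_v$. So $\Sigma_vD$ is acyclic by Lemma \ref{orth}(2), and hence so is $\Sigma_vD\otimes_{R_v}\CC$. By induction, the part of the latter in any nonzero level is the corresponding part of $\sT_v(D)$, with zero differential. This proves the claim.

It follows that $\Sigma_uF\simeq\Hom(D^\vee,F)\simeq\Hom(D^\vee,A_\Theta)$ has homology of level $0$.
\end{proof}

In particular $\Sigma_sF$ is a Koszul complex over $R_s$ that starts in level $0$, so the levels of $\sT_s(F)$ run from $0$ to $s$. The dual $F^\vee$ is a shift of a bigraded minimal resolution of $A_\Theta$. By uniqueness,
\begin{equation}\label{selfdual}
F\cong F^\vee,\ \text{ with homological degrees raised by $n+2s$ and levels raised by $s$,}
\end{equation}
up to a shift of the ordinary degree.

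Fix $t<s$, and put $k=s-t$ and $C=\CC[a_1,\dots,a_t]$. For $u\ge t$ view $C$ as the quotient of $Y_u$ by $\Lv_u$ and $a_{t+1},\dots,a_u$. Define
\[
E_u(F)=(\Psi_uF\otimes_{Y_u}C)^{W''_u}.
\]
By \eqref{irreducible}, the underlying $C$-module of this complex is $\sT_u(F)\otimes C$.

\begin{proposition}\label{pure}
\leavevmode
\begin{enumerate}
\item The level $j$ part of $\Psi_tF$ has homology only in homological degree $t+2j$. It has none unless $0\le j\le k$.
\item $\sT_t(F)\cong H(E_t(F))\otimes\Lambda$. Here $\Lambda$ is an exterior algebra on $t$ generators of homological degree $1$, level $1$ and degrees $1+(i-1)c$ for $1\le i\le t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first show that for $u\ge t$ there is an isomorphism of complexes
\begin{equation}\label{split}
\Psi_uF\otimes_{Y_u}C\cong\bigoplus_{v\ge u}V_v^{\lambda_u}\otimes E_v(F).
\end{equation}
Let $f:M_v\to M_{v'}$ with $v,v'\ge u$. By \eqref{irreducible} and Schur's lemma, $f_u\otimes C$ is zero if $v\ne v'$, and is multiplication by an element of $C$ if $v=v'$. We need this element to be independent of $u\le v$. The composite $Y_{u+1}\to Y_u/(\beta_{u+1})\to C$ preserves degree and level, and it fixes $a_1,\dots,a_t$. So it is our quotient map. Since $e_{\beta_{u+1}}$ maps $V_v^{\lambda_u}$ onto $V_v^{\lambda_{u+1}}$, the independence follows from \eqref{gluing}.

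Call a complex \emph{good} if, for each $j$, its level $j$ homology vanishes in homological degrees below $t+2j$. Extensions of good complexes are good. So is the quotient of a good complex by a good subcomplex.

The complex $\Sigma_uF\otimes_{R_u}C$ is good. Indeed, $\Sigma_uF$ has homology only in homological degree $u$ and level $0$, and the Koszul resolution of $C$ over $R_u$ has $u-t$ generators of level $1$, the others having level $0$. So level $j$ homology in homological degree $i$ requires both $j\le u-t$ and $j\le i-u$.

Next, $Y_u\otimes_{R_u}C$ is the tensor product of $C$ with the coinvariant algebra of $W''_u$. Filter $\Sigma_uF\otimes_{R_u}C$ by the degree in that algebra. The trivial representation occurs in the coinvariant algebra only in degree $0$. By \eqref{split}, the top quotient of the filtration is $E_u(F)$, and the other quotients are sums of copies of $E_v(F)$ with $v>u$, with no shift of level. By descending induction, every $E_u(F)$ is good. Hence $\Psi_tF\otimes_{Y^0_t}\CC$ is good by \eqref{split}. Each level of $\Psi_tF$ is a complex of finitely generated graded free $Y_t^0$-modules, so $\Psi_tF$ is good by Nakayama's lemma.

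The homology of $\Psi_tF$ is killed by the $W$-invariants of positive degree, so it is finite-dimensional. The ring $Y_t$ has $n$ generators, of total level $t$. Local duality over $Y_t$ therefore pairs the homology of $\Psi_tF$ in homological degree $i$ and level $j$ with that of its dual in homological degree $-i-n$ and level $-j-t$. By \eqref{selfdual}, the set of pairs $(i,j)$ where $\Psi_tF$ has homology is stable under
\[
(i,j)\mapsto(2s-i,\ k-j).
\]
This symmetry turns $i\ge t+2j$ into $i\le t+2j$, and $j\ge0$ into $j\le k$.

(2) Let $F'$ be the Koszul complex of the central elements $a_1,\dots,a_t$ acting on $F$. These elements kill $\Hom(M,A_\Theta)$. So $\Hom(M,F')$ is a complex of projectives quasi-isomorphic to $\Hom(M,A_\Theta)\otimes\Lambda$ with zero differential. Hence $F'$ is homotopy equivalent to $F\otimes\Lambda$. Now apply $E_t$, and note that $E_t(F')\simeq E_t(F)\otimes_C\CC=\sT_t(F)$.
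\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The deformation}
Let $\Lz\subset\Lh$ be the subspace $\beta_1=\dots=\beta_s=0$, and let $Z$ be the image of $R_s$ in $S\Lz^*$. By Proposition \ref{grading}(2), every element of positive level in any $Y_t$ vanishes on $\Lz$. So $Z$ has $n-s$ generators. As it has dimension $n-s$, it is a polynomial ring.

\begin{lemma}\label{deform}
There is a graded equivariant quotient $\widetilde A$ of $S\otimes Z$ that is free over $Z$. Its fiber at $0$ is $A_\Theta$, and its fiber at the image of a general $\zeta\in\Lz$ is $\CC[G\zeta]$.
\end{lemma}

\begin{proof}
Use an element of $W$ to identify $\Lz$ with the center of the Levi factor of $\Lp_\Theta$. Let $A'$ be the ring of functions on $G\times^{P_\Theta}(\Lz+\Ln_\Theta)$. By (K1), $A'$ is free over $S\Lz^*$ with fiber $A_\Theta$ at $0$, so it has a basis coming from $S$. It is therefore the coordinate ring of the closure of the set of pairs $(x,\zeta)\in\Lg\times\Lz$ with $x\in G\zeta$.

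The stabilizer $W_{\Lz}$ of $\Lz$ in $W_s$ acts on this variety through the second factor, and it fixes the basis. The map $\Lz/W_{\Lz}\to\operatorname{Spec}Z$ is finite and birational. It is an isomorphism because $Z$ is normal. So we may take $\widetilde A=(A')^{W_{\Lz}}$.
\end{proof}

Keep $t<s$ and $k=s-t$. Let $Z_t\subset S\Lz^*$ be the subring generated by $Z$ and the image of $R_t$. Let $U$ be the quotient of $Z_t$ by the elements of $R_t$ of positive degree. It is a finite-dimensional quotient of $Z$. With the notation $(x;p)_i=\prod_{l=0}^{i-1}(1-xp^l)$, put
\[
r_t=\frac{\prod_{d\in D(\lambda_t)}(1-q^d)}{(q;p)_t},\qquad r_{s,t}=\frac{r_t}{\prod_{i=t}^{s-1}(1-q^hp^{-t-i})}.
\]

\begin{lemma}\label{ci}
$Z_t$ is a polynomial ring in $n-s$ variables. The ring $U$ is its quotient by a regular sequence whose degrees $e$ satisfy $\prod(1-q^e)=r_{s,t}$.
\end{lemma}

\begin{proof}
The rings $R_t$ and $R_s$ together generate the invariants of $W_t\cap W_s$. To see this, note that the fiber of $G/(Q_t\cap Q_s)\to G/Q_t$ embeds in $G/Q_s$ as a Schubert variety. By Leray--Hirsch, the cohomology rings of $G/Q_t$ and $G/Q_s$ generate that of $G/(Q_t\cap Q_s)$. Borel's presentation and Nakayama's lemma then give the claim.

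This ring of invariants has $n$ generators. They are $a_1,\dots,a_t$, a basis of the invariants in $\Lv_t$, and generators of $(S\Lh_t^*)^{W''_t\cap W_s}$. The last ring plays the role of $R_s$ for $\Phi_t$, so $k$ of its generators can be chosen to vanish on $\Lz$. The $a_i$ vanish there too. Hence $Z_t$ has $n-s$ generators, and it is a polynomial ring.

Let $f_1,\dots,f_{n-s}$ be the invariants of Theorem \ref{JS}. By flatness, the ideal of $\widetilde A$ is generated by the $f_i(x)-f_i(\zeta)$ and a copy of $V_\phi$. It contains $f(x)-f(\zeta)$ for every invariant $f$. Setting $x=0$ kills the copy of $V_\phi$. So the $f_i$ generate the same ideal of $Z$ as all invariants of positive degree.

Apply this to $\Phi_t$ and use \eqref{JSinvariants}. In defining $U$ we may omit generators of $R_t$ of degrees $h-(t+i)c$ for $t\le i<s$, as well as $a_1,\dots,a_t$. The $n-s$ remaining generators form a regular sequence, because $U$ is finite-dimensional.
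\end{proof}

Let $\widetilde F$ be the minimal resolution of $\widetilde A$ over $S\otimes Z$. Give $Z$ level $0$. As in \S\ref{bigraded}, $\widetilde F$ is bigraded, and $\widetilde F\otimes_Z\CC=F$.

\begin{proposition}\label{Uj}
The level $j$ part of $E_t(\widetilde F)$ has homology only in homological degree $t+3j$. This homology $U_j$ is a $U$-module with at most $\binom kj$ generators. The module $U_0$ is free of rank one, and $\Hilb U_0=N_{s,t}\,r_{s,t}\Hilb Z$.
\end{proposition}

\begin{proof}
By Proposition \ref{pure}(1), the level $j$ part of $\Psi_t\widetilde F$ has a single homology group $H_j$, in homological degree $t+2j$, and $H_j$ is free of finite rank over $Z$. We may assume $0\le j\le k$. The level $j$ part of $E_t(\widetilde F)$ is then quasi-isomorphic to the Koszul complex
\[
\mathcal K_j=(\Lambda^\bullet\Lv_t\otimes H_j)^{W''_t},
\]
shifted by $t+2j$.

We compute the fiber of $H_j$ at a general $\zeta\in\Lz$. It is the space of $W'_t$-invariants in the $\lambda_t$-weight space of $\Tor^S_{t+2j}(\CC[G\zeta],S\Lh^*)$. The smooth varieties $G\zeta$ and $\Lh$ meet in the reduced set $W\zeta$. The $\Tor$ algebra at $w\zeta$ is the exterior algebra on the dual of $\Lg/([\Lg,w\zeta]+\Lh)$, a space whose weights are the $\pm w\beta_i$.

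The weight $\lambda_t$ occurs at $w\zeta$ only if $w^{-1}\lambda_t$ is a signed sum of $t$ of the $\beta_i$. We may take all signs positive, since the $s_{\beta_i}$ fix $\zeta$. Choose $v\in W_s$ permuting the $\beta_i$ with $vw^{-1}\lambda_t=\lambda_t$. Then $(w\zeta,\zeta)$ is conjugate to $(v\zeta,v\zeta)$ under $W_t\times W_s$. Hence the kernel of $R_t\otimes Z\to Z_t$ kills the general fiber of $H_j$, and so it kills $H_j$. The terms of $\mathcal K_j$ are thus $Z_t$-modules. They are free over $Z$, hence maximal Cohen--Macaulay, hence free over $Z_t$.

The stabilizer of $\zeta$ in $W_t$ is the group $\Gamma$ generated by the $s_{\beta_i}$ with $i>t$. Identify the root spaces with their duals by the Killing form. At the point $\zeta$, our weight space then has the basis
\[
e_{\beta_1}\wedge\dots\wedge e_{\beta_t}\wedge\bigwedge_{i\in I}(e_{\beta_i}\wedge e_{-\beta_i}),\qquad I\subset\{t+1,\dots,s\},\quad |I|=j.
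\]
For $i>t$, the reflection $s_{\beta_i}$ acts on this vector by $-1$ if $i\in I$, and by $1$ otherwise. As a $\Gamma$-module, $\Lv_t$ is the sum of the lines $\CC\beta_i$ for $i>t$ and of $n-s$ trivial lines. So the $l$-th term of $\mathcal K_j$ has rank $\binom kj\binom{n-s}{l-j}$ over $Z_t$.

Thus $\mathcal K_j$ starts in homological degree $j$ and has length $n-s=\dim Z_t$. Its homology is a module over $U$, so it has finite length. By the acyclicity lemma \cite{PS}, $\mathcal K_j$ has homology only in homological degree $j$, and this homology has at most $\binom kj$ generators.

By Theorem \ref{general}(2), $\Psi_t\widetilde F$ starts in homological degree $t$, and only $M_t$ contributes there. So $H_0$ is generated over $Y_t^0$ by $H_0^{W''_t}$. Averaging over $W''_t$ gives $U_0=H_0^{W''_t}\otimes_{Z_t}U$. The module $H_0^{W''_t}$ is free of rank one over $Z_t$. It is also free over $Z$, with fiber $H_t(\Sigma_tF)$ at $0$. Its Hilbert series is therefore $N_{s,t}\Hilb Z$, and Lemma \ref{ci} completes the proof.
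\end{proof}

\subsection{The Euler characteristic}
Let $\chi_{s,t}(q,\tau)$ be the Euler characteristic of $\sT_t(F)$, with $q$ recording the degree and $\tau$ the level.

\begin{lemma}\label{euler}
For $0\le t\le s$,
\[
\chi_{s,t}=(-1)^tN_{s,t}\,r_t\,(\tau q;p)_t\prod_{i=t}^{s-1}\frac{1-\tau q^{h+1}p^{-i}}{1-q^hp^{-t-i}} .
\]
\end{lemma}

\begin{proof}
We prove this for all subsets of $\Theta$ together, using the levels already chosen. Thus $s$ varies in this proof. At $\tau=0$ the formula holds by Proposition \ref{Uj} if $t<s$. For $t=s$ it holds because $\Sigma_sF$ is a Koszul complex.

Let $m_{t,u}(q)$ be the graded rank of $\Sigma_uM_t$ over $R_u$. By Lemma \ref{levelzero}, the Euler characteristic of $\Sigma_uF$ gives
\[
\sum_{t=u}^s\chi_{s,t}\,m_{t,u}=(-1)^uN_{s,u}\,r_u\,(\tau q;p)_u .
\]
The matrix $(m_{t,u})$ is unitriangular, so
\begin{equation}\label{shape}
\chi_{s,t}=\sum_{u=t}^sN_{s,u}\,(\tau q;p)_u\,g_{u,t}(q),
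\end{equation}
where $g_{u,t}$ depends on neither $s$ nor $\tau$. The values at $\tau=0$ determine the $g_{u,t}$ recursively. It therefore suffices to show that the asserted formula also has the form \eqref{shape}.

The $q$-Chu--Vandermonde sum \cite[(II.6)]{GR} gives, with $k=s-t$,
\[
\prod_{i=t}^{s-1}\frac{1-\tau q^{h+1}p^{-i}}{1-q^hp^{-t-i}}=\sum_{i=0}^k\frac{(p^{-k};p)_i\,(\tau qp^t;p)_i}{(p;p)_i\,(q^{-h}p^{2t};p)_i}\,p^i .
\]
We have $(\tau q;p)_t(\tau qp^t;p)_i=(\tau q;p)_{t+i}$. By Lemma \ref{N},
\[
\frac{N_{s,t+i}}{N_{s,t}}=(-1)^iq^{i\Ht(\phi)}p^{-i(2t+i-2)}\frac{(p^{-k};p)_i}{(p^{t+1};p)_i}.
\]
So $N_{s,t}(p^{-k};p)_i$ equals $N_{s,t+i}$ times a factor independent of $s$. This gives the form \eqref{shape}.
\end{proof}

\subsection{End of the proof}
The case $t=s$ follows from Lemma \ref{N} and the proof of Theorem \ref{general}(3). Let $t<s$. Propositions \ref{pure}(2) and \ref{Uj} give
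\begin{equation}\label{answer}
\sT_t(F)\cong\Lambda\otimes\bigoplus_{j=0}^k\Tor^Z(U_j,\CC)[t+3j].
\end{equation}
Comparing Euler characteristics with Lemma \ref{euler}, we obtain
\begin{equation}\label{hilbU}
\sum_j\tau^j\Hilb U_j=\Hilb U_0\cdot\prod_{i=t}^{s-1}(1+\tau q^{h+1-ic}).
\end{equation}
So $\dim U_j=\binom kj\dim U$. Since $U_j$ has at most $\binom kj$ generators, it is free over $U$. Equation \eqref{hilbU} gives the degrees of a basis. The generator of $U_0$ lies in the lowest degree of $N_{s,t}$, which is $b$.

By Lemma \ref{ci}, $U$ is a complete intersection. The kernel of $Z\to U$ is therefore generated by a regular sequence, say of degrees $e_1,\dots,e_{n-s}$. Now \eqref{answer} becomes
\[
\cB_{\Theta,\lambda_t}=z^tq^b\prod_{i=1}^t(1+zq^{1+(i-1)c})\prod_{i=1}^{n-s}(1+zq^{e_i})\prod_{i=t}^{s-1}(1+z^3q^{h+1-ic}).
\]
By Proposition \ref{Uj},
\[
\prod_{i=1}^{n-s}(1-q^{e_i})=\frac{\Hilb U}{\Hilb Z}=r_{s,t}\prod_{i=1}^t\frac{1-q^{(s-t+i)c}}{1-q^{ic}} .
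\]
The polynomials $1-q^e$ are multiplicatively independent. This identity therefore remains true when each factor $1-q^e$ is replaced by $1+zq^e$. Theorem \ref{main} follows. \qed

\section{Explicit Betti numbers}\label{explicit}

We abbreviate $\{d,e,\dots\}=(1+zq^d)(1+zq^e)\cdots$ and $\langle d,e,\dots\rangle=(1+z^3q^d)(1+z^3q^e)\cdots$.

\subsection{The subregular orbit}
Let $d_1\le\dots\le d_n=h$ be the degrees of $G$. In every type the resolution involves only $\CC$ and $V_\phi$, with
\[
\cB_{\Theta,0}=\{d_1,\dots,d_{n-1}\}\langle h+1\rangle,\qquad \cB_{\Theta,\phi}=zq^{\Ht(\phi)}\{D(\phi)\}.
\]
This settles types $B_n$, $F_4$ and $G_2$.

\subsection{Type $A_n$}
For $[n+1-s,s]$ the multiplicity of $V_{\lambda_t}$ is
\[
z^tq^{t(n+1-s)-\binom t2}\{1,\dots,t\}\{s-t+1,\dots,s\}\{2,\dots,n+1-s-t\}\langle n+3-s,\dots,n+2-t\rangle .
\]
When $2t=n+1$, read this as $z^tq^{t(t+1)/2}\{1,\dots,t\}\{2,\dots,t\}$.

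\subsection{Types $C_n$ and $D_n$}
Here each progression has step $2$. Put
\[
\kappa=\{1,3,\dots,2t-1\}\{2s-2t+2,\dots,2s\}.
\]
For $[2n-2s,2s]$ in type $C_n$, the multiplicity of $V_{\lambda_t}$ is
\[
z^tq^{t(2n-2s-t+1)}\,\kappa\,\{2,\dots,2n-2s-2t\}\langle2n-2s+3,\dots,2n-2t+1\rangle .
\]
For $[2n-2s-1,2s+1]$ and $[n,n]$ in type $D_n$, it is
\[
z^tq^{t(2n-2s-t)}\,\kappa\,\{2,\dots,2n-2s-2t-2\}\{n-2t\}\langle2n-2s+1,\dots,2n-2t-1\rangle ,
\]
where the factor $\{n-2t\}$ is omitted if $n=2t$.

For $[2n-3,1,1,1]$ the three multiplicities are $\{2,\dots,2n-4\}$ times
\[
\langle n+1,2n-1\rangle,\qquad zq^{n-1}\{1\}\langle n+1\rangle,\qquad z^2q^n\{1,n-1\}.
\]
This agrees with the complex of \cite{JP}, tensored with a Koszul complex on $n-2$ invariants.

\subsection{Type $E$}
The table gives the remaining monogenic cases.

\begin{center}
\begin{tabular}{llrl}
\hline
Type & Orbit & $\dim V_{\lambda_t}$ & $\cB_{\Theta,\lambda_t}$\\
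\hline
$E_6$ & $D_5$ & $1$ & $\{2,5,6,8\}\langle10,13\rangle$\\
& & $78$ & $zq^8\{1,2,4,5,6\}\langle10\rangle$\\
& & $650$ & $z^2q^{13}\{1,1,2,4,4,6\}$\\
\hline
$E_7$ & $E_7(a_2)$ & $1$ & $\{2,6,8,10,12\}\langle15,19\rangle$\\
& & $133$ & $zq^{13}\{1,2,6,6,8,8\}\langle15\rangle$\\
& & $1539$ & $z^2q^{22}\{1,2,2,4,5,6,8\}$\\
\hline
$E_7$ & $E_6$ & $1$ & $\{2,6,8,12\}\langle11,15,19\rangle$\\
& & $133$ & $zq^9\{1,2,6,8,12\}\langle11,15\rangle$\\
& & $1539$ & $z^2q^{14}\{1,2,5,6,8,12\}\langle11\rangle$\\
& & $1463$ & $z^3q^{15}\{1,2,5,6,8,9,12\}$\\
\hline
$E_8$ & $E_8(a_2)$ & $1$ & $\{2,8,12,14,18,20\}\langle25,31\rangle$\\
& & $248$ & $zq^{23}\{1,2,8,10,12,12,14\}\langle25\rangle$\\
& & $3875$ & $z^2q^{40}\{1,2,4,6,7,8,10,12\}$\\
\hline
\end{tabular}
\end{center}

\subsection{The other orbits}
For the orbits listed in Theorem \ref{JS}, some coroot pairs to $3$ with $\lambda_\Theta$. Lemma \ref{glue} then acquires further conditions, and our construction of levels does not apply. Theorem \ref{general} still gives partial information. For example, the resolution of $E_8(a_4)$ has length $16$ and involves exactly the simple modules of dimensions $1$, $248$, $3875$, $30380$ and $147250$. The last of these has multiplicity $z^4q^{48}\{1,2,\dots,8\}$. We leave open the multiplicities of the $V_{\lambda_J}$ with $J\neq\Theta$ for these orbits.

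\end{document}
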